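\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nil}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\til}{\widetilde}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\Fst}{\textsc{Fst}}
\newcommand{\Lst}{\textsc{Lst}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Powers of primitive morphisms with a conjugate in class $\P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
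\maketitle

\begin{abstract}
Labb\'e and Pelantov\'a proved that a marked primitive morphism with a
palindromic language has a power conjugate to a morphism in the class $\P$ of
Hof, Knill and Simon. We characterize the primitive morphisms which have such a
power, and we find the optimal exponent. Over $d$ letters, if any power works,
then one of the first $d$ powers does, and for every $d$ some marked morphism
needs the exponent $d$. Apart from an explicit family of alternating morphisms,
such a power exists if and only if the language is palindromic and the words
$\varphi^d(a)$ satisfy the same linear relations as their reversals, in a sense
made precise below. The second condition is empty for morphisms marked on one
side only. The main tool is a bound on the automorphism group of the associated
subshift.
\end{abstract}

\section{Introduction}

Long palindromes in the potential of a discrete Schr\"odinger operator can be
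used to exclude eigenvalues. With this application in mind, Hof, Knill and Simon
\cite{HKS} introduced \emph{class $\P$}. It consists of the morphisms
$a\mapsto pq_a$, where $p$ and all the words $q_a$ are palindromes. The language
of a primitive morphism in class $\P$ is \emph{palindromic}, that is, it contains
infinitely many palindromes. They asked whether every palindromic language
generated by a primitive morphism arises from this class.

The Thue--Morse morphism $0\mapsto01$, $1\mapsto10$ shows that powers have to be
allowed, since it is not in class $\P$ while its square $0\mapsto0110$,
$1\mapsto1001$ is. One also allows conjugation, which moves a common first
letter of all the images to their ends, or conversely. Neither operation changes
the language. Two readings of the question are called Versions 1 and 2 of the HKS
conjecture in \cite{LP}. The first asks that a palindromic fixed point of a
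primitive morphism be fixed by a nontrivial morphism with a conjugate in
class~$\P$. The second asks only that its language be the language of a morphism
in class $\P$. Both hold for a fixed point of $\varphi$ as soon as a power of
$\varphi$ has a conjugate in class~$\P$.

Periodic words were treated by Allouche, Baake, Cassaigne and Damanik
\cite{ABCD}. Tan \cite{Tan} showed that for a binary primitive morphism
$\varphi$ with a palindromic language, $\varphi$ or $\varphi^2$ has a conjugate
in class $\P$. Mas\'akov\'a, Pelantov\'a and Starosta \cite{MPS} reached the same
conclusion for morphisms fixing a coding of a non-degenerate exchange of three
intervals. On the other hand, Labb\'e \cite{Labbe} disproved Version 1 over three
letters. Harju, Vesti and Zamboni \cite{HVZ} proved a weaker version, involving
two morphisms, for words of finite defect.

Our starting point is the theorem of Labb\'e and Pelantov\'a \cite{LP}:
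\emph{if a primitive morphism is marked and its language is palindromic, then
one of its powers has a conjugate in class $\P$}. Here a morphism is
\emph{marked} if the images of the letters begin with distinct letters in one of
its conjugates, and end with distinct letters in one of its conjugates. Over $d$
letters, their proof gives the exponent $\mathrm{lcm}(1,\dots,d)$, which grows
exponentially with $d$. It is natural to ask which exponent is really needed,
and which morphisms satisfy the conclusion. Our first result answers the first
question for all primitive morphisms.

\begin{theorem}\label{thm:exponent}
Let $\varphi$ be a primitive morphism over $d\geq2$ letters. If some power of
$\varphi$ has a conjugate in class $\P$, then $\varphi^k$ has one for some $k$
with $1\leq k\leq d$. For every $d\geq2$ there is a marked primitive morphism for
which the least such $k$ equals $d$.
\end{theorem}

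For the second question we need two notions. Give each letter $a$ a weight
$\ell(a)>0$, where $\ell$ is a left Perron eigenvector of the incidence matrix of
$\varphi$, and extend $\ell$ additively to words. For a morphism $\gamma$, let
$B(\gamma)$ be the matrix with entries
\[
B(\gamma)_{ba}=\sum_{\gamma(a)=ubv}z^{\ell(u)},
\]
where the sum runs over the occurrences of the letter $b$ in $\gamma(a)$. We
call it the \emph{position matrix} of $\gamma$. At $z=1$ it becomes the incidence
matrix. Its kernel, taken over a field containing the real powers of $z$, is the
space of linear relations among the words $\gamma(a)$. We write $\til\gamma$ for
the morphism whose images are the reversals of those of $\gamma$.

We call $\varphi$ \emph{alternating} if all the words $\varphi(a)$ have odd
length and the alphabet splits into two classes which alternate in every word of
the language $\L(\varphi)$. This forces the incidence matrix to have the
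eigenvalue $1$ or $-1$. A power of an alternating morphism has a conjugate in
class $\P$ only when all its images are palindromes, so for these morphisms
Theorem~\ref{thm:exponent} already gives a complete answer. The others are
described by our second result.

\begin{theorem}\label{thm:criterion}
Let $\varphi$ be a primitive morphism over $d\geq2$ letters, and consider the
conditions
\begin{enumerate}
\item[\rm(a)] $\L(\varphi)$ is palindromic;
\item[\rm(b)] $\ker B(\varphi^d)=\ker B(\tphi^{\,d})$.
\end{enumerate}
If $\varphi$ is not alternating, then some power of $\varphi$ has a conjugate in
class $\P$ if and only if {\rm(a)} and {\rm(b)} hold. If $\varphi$ is alternating
and {\rm(a)} and {\rm(b)} hold, then $\L(\varphi)$ is the language of a primitive
morphism in class $\P$.
\end{theorem}

Condition (b) is automatic when $\det B(\varphi)\neq0$. This is the case for
\emph{half-marked} morphisms, by which we mean those satisfying at least one of
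the two requirements in the definition of a marked morphism. It is also the case
for every composition of half-marked morphisms and morphisms with an invertible
incidence matrix. The theorem of \cite{LP} thus takes the following form.

\begin{corollary}\label{cor:marked}
Let $\varphi$ be a primitive morphism over $d\geq2$ letters with a palindromic
language. Assume that $\varphi$ is half-marked or, more generally, that
$\det B(\varphi)\neq0$. Then $\L(\varphi)$ is the language of a primitive
morphism in class $\P$. If moreover $\varphi$ is marked or is not alternating,
then $\varphi^k$ has a conjugate in class $\P$ for some $k$ with $1\leq k\leq d$.
\end{corollary}

The proof in \cite{LP} relies on bispecial factors. We compare $\varphi^k$ with
$\tphi^{\,k}$ instead. When the language is closed under reversal, these two
morphisms differ by an automorphism of the subshift, and we show that there are
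at most $d$ automorphisms up to shifts. The position matrix then lets us pass
from an identity on the subshift to an identity between morphisms.

The position matrix is known in spectral theory as the Fourier matrix \cite{BGM}
or spectral cocycle \cite{BS}, and Saarela \cite{Saarela} used a similar encoding
of words by polynomials to study word equations. The idea of bounding the
automorphism group through its free action on asymptotic orbits is taken from
Donoso, Durand, Maass and Petite \cite{DDMP}. The relation between reversal and
automorphisms of subshifts is studied in \cite{BRY}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:classP} gives a
sufficient condition for class $\P$. Position matrices are studied in
Section~\ref{sec:matrix}, automorphisms in Section~\ref{sec:aut}, and languages
closed under reversal in Section~\ref{sec:reversal}. The theorems are proved in
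Section~\ref{sec:proof}, which also contains the examples. Section~\ref{sec:open}
collects comments and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and morphisms}

Throughout, $\A$ is an alphabet of $d\geq2$ letters, and morphisms are nonerasing
morphisms $\A^*\to\A^*$. The length of a word $w$ is $|w|$ and its reversal is
$\til w$. The maps $\Fst(\gamma)$ and $\Lst(\gamma)$ send a letter $a$ to the
first and to the last letter of $\gamma(a)$. The incidence matrix of $\gamma$ has
as its $(b,a)$ entry the number of occurrences of $b$ in $\gamma(a)$, and
$\gamma$ is \emph{primitive} if a power of this matrix is positive. The morphisms
$\gamma$ and $\til\gamma$ have the same incidence matrix, and
$\til{\beta\gamma}=\til\beta\,\til\gamma$.

We fix a primitive morphism $\varphi$. Its language $\L=\L(\varphi)$ is the set
of factors of the words $\varphi^j(a)$, and it is the language of every fixed
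point of $\varphi$. Each letter, and more generally each word of $\L$, occurs in
all sufficiently long words of $\L$. Hence, if $\L$ is palindromic, then it is
closed under reversal. The latter property says that $\L(\tphi)=\L$.

\subsection{Conjugacy}

Two morphisms $\psi$ and $\chi$ are \emph{conjugate} if, possibly after
exchanging them, there is a word $w$ with $\psi(a)w=w\chi(a)$ for all $a\in\A$.
Conjugacy is an equivalence relation compatible with composition and reversal,
and conjugate primitive morphisms have the same language \cite{HVZ,LP}. If
$w$ is nonempty, then $\Fst(\psi)$ and $\Lst(\chi)$ are constant. So a morphism
for which neither $\Fst$ nor $\Lst$ is constant is conjugate only to itself, and
it is in class $\P$ exactly when all its images are palindromes.

If $\eta(a)=pq_a$ is in class $\P$, then $\eta(a)p=p\,\til\eta(a)$. Therefore
\emph{a morphism with a conjugate in class $\P$ is conjugate to its reversal}.

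\subsection{Alternating morphisms}\label{sec:types}

Let $\Gamma$ be the undirected graph on $\A$, with loops allowed, in which $a$
and $b$ are joined when $ab\in\L$. It is connected. The morphism $\varphi$ is
alternating exactly when $\Gamma$ is bipartite and all $|\varphi(a)|$ are odd.

The following convention lets us treat both cases together. If $\varphi$ is
alternating, the two classes of letters are called \emph{types} $0$ and $1$, and
we put $i'=1-i$. Otherwise every letter has type $0$, and $0'=0$. A word is
\emph{admissible} if a letter of type $i$ is always followed in it by a letter of
type $i'$. All words of $\L$ are admissible. The type of a right infinite word is
the type of its first letter.

Suppose that $\varphi$ is alternating. Then $\varphi(a)$ begins and ends with
letters of the same type, and this type changes when $a$ is replaced by a
neighbour in $\Gamma$. So it depends only on the type of $a$, and takes both
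values. It follows that $\varphi$ and $\tphi$ preserve admissibility and permute
the types in the same way. It also follows that neither $\Fst(\varphi^k)$ nor
$\Lst(\varphi^k)$ is constant, for any $k$.

\subsection{Subshifts}

Let $X\subseteq\A^\Z$ be the set of bi-infinite words whose factors are in $\L$,
and let $S$ be the shift, $(Sx)_j=x_{j+1}$. We write $x^+=x_0x_1\cdots$ and
$x_{[i,j)}=x_i\cdots x_{j-1}$. In the bi-infinite word $\gamma(x)$, the block
$\gamma(x_0)$ starts at position $0$. The system $(X,S)$ is minimal. Either $X$
is a single periodic orbit, or $X$ is infinite and none of its points is
eventually periodic in either direction.

Let $\Aut(X)$ be the group of homeomorphisms of $X$ commuting with $S$. If
$h,h'\in\Aut(X)$ and the words $h(x)$ and $h'(x)$ agree on a half-line for some
$x$, then $h=h'$. Indeed, $h$ and $h'$ then coincide at a limit point of the
orbit of $x$, and hence everywhere by minimality.

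Call $x\in X$ \emph{special} if there is $y\in X$, $y\neq x$, with $x_j=y_j$ for
all sufficiently negative $j$. We use two published results.

\begin{theorem}[Moss\'e \cite{Mosse}, see also \cite{BSTY}]\label{thm:mosse}
If $X$ is infinite, every point of $X$ can be written in exactly one way as
$S^j\varphi(x)$ with $x\in X$ and $0\leq j<|\varphi(x_0)|$.
\end{theorem}

In particular, $\varphi$ is then injective on $X$, and it maps distinct orbits
into distinct orbits.

\begin{theorem}[see Barge, Diamond and Holton \cite{BDH}]\label{thm:bdh}
If $X$ is infinite, the special points form a nonempty finite union of orbits.
\end{theorem}

Two morphisms $\psi$ and $\chi$ with the same incidence matrix are said to be
\emph{conjugate on $X$} if there is $n\in\Z$ such that $\chi(x)=S^n\psi(x)$ for
all $x\in X$. After exchanging them if necessary, we have $n\geq0$. The word
\begin{equation}\label{eq:g}
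g(x)=\psi(x)_{[0,n)}=\chi(x)_{[-n,0)}
\end{equation}
then satisfies, for all $x\in X$,
\begin{equation}\label{eq:delay}
\psi(x^+)=g(x)\,\chi(x^+)\qquad\text{and}\qquad
\psi(x_0)\,g(Sx)=g(x)\,\chi(x_0).
\end{equation}
If $g$ is constant, then $\psi$ and $\chi$ are conjugate.

\section{A sufficient condition for class $\P$}\label{sec:classP}

For a single type, the next lemma is contained in the characterization of class
$\P$ given in \cite[Section~3]{LP}.

\begin{lemma}\label{lem:middle}
Let $\psi$ be a morphism. Suppose that there are words $g_i$ of the same length,
one for each type $i$, such that
\begin{equation}\label{eq:twisted}
\psi(a)\,g_{i'}=g_i\,\til\psi(a)\qquad\text{for every letter $a$ of type $i$.}
\end{equation}
Then there are a morphism $\eta$ in class $\P$ and words $s_i$ of the same length
such that $\psi(a)s_{i'}=s_i\eta(a)$ for every letter $a$ of type $i$. In
particular, $\eta(x)$ is a shift of $\psi(x)$ for every $x\in X$, and $\eta$ is
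conjugate to $\psi$ if there is only one type.
\end{lemma}

\begin{proof}
By \eqref{eq:twisted}, $g_i$ is a prefix of $\psi(y)$ for every admissible right
infinite word $y$ of type $i$. So the words $g_i$ are determined by their length.
Reversing \eqref{eq:twisted} gives $\psi(a)\til{g_i}=\til{g_{i'}}\til\psi(a)$,
which is another solution of the same length. Hence $g_{i'}=\til{g_i}$, and the
word \eqref{eq:twisted} is a palindrome.

We can therefore write $g_i=s_i\,p\,\til{s_{i'}}$, where the words $s_i$ have the
same length and $p$ is a letter or the empty word. The palindrome
\eqref{eq:twisted} equals $\psi(a)s_{i'}\,p\,\til{s_i}$ and begins with $s_ip$.
Define $\eta(a)$ by $\psi(a)s_{i'}=s_i\eta(a)$. Then $\eta(a)$ is nonempty, it
begins with $p$, and $\eta(a)p$ is a palindrome. Thus $\eta(a)=pq_a$ with $q_a$ a
palindrome.
\end{proof}

\section{Properties of position matrices}\label{sec:matrix}

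Let $\K$ be the field of formal series $\sum_{s\in\R}c_sz^s$ with $c_s\in\Q$ in
which, for every $t$, only finitely many $c_s$ with $s\leq t$ are nonzero. Kernels
are taken over $\K$. Let $(\be_a)_{a\in\A}$ be the standard basis of $\K^\A$.

For the moment, let $\ell$ be any positive weight on the letters. To a finite or
right infinite word $w=w_0w_1\cdots$ we attach the vector
\[
[w]=\sum_j z^{\ell(w_0\cdots w_{j-1})}\,\be_{w_j}\in\K^\A .
\]
It determines $w$, and $[uv]=[u]+z^{\ell(u)}[v]$. The columns of
$B(\gamma)=B_\ell(\gamma)$ are the vectors $[\gamma(a)]$. The linear form
$\partial$ defined by $\partial\be_a=1-z^{\ell(a)}$ satisfies
$\partial[w]=1-z^{\ell(w)}$ for every finite word $w$.

\begin{lemma}\label{lem:kernel}
If $\psi$ and $\chi$ are conjugate, then $\ker B(\psi)=\ker B(\chi)$.
\end{lemma}

\begin{proof}
Let $\psi(a)w=w\chi(a)$ for all $a$. Then
$[\psi(a)]-z^{\ell(w)}[\chi(a)]=(1-z^{\ell(\psi(a))})[w]$, and the scalar on the
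right equals both $\partial[\psi(a)]$ and $\partial[\chi(a)]$. For $v\in\K^\A$ we
obtain
\[
B(\psi)v-z^{\ell(w)}B(\chi)v=c\,[w],\qquad\text{where }
c=\partial B(\psi)v=\partial B(\chi)v .
\]
If one of $B(\psi)v$ and $B(\chi)v$ vanishes, then $c=0$ and so does the other.
\end{proof}

\begin{lemma}\label{lem:det}
The matrix $B(\gamma)$ is invertible if and only if $B(\til\gamma)$ is. Both are
invertible, for every weight, if $\gamma$ is a composition of morphisms each of
which is half-marked or has an invertible incidence matrix.
\end{lemma}

\begin{proof}
The $(b,a)$ entry of $B(\til\gamma)$ is obtained from that of $B(\gamma)$ by
replacing $z$ with $z^{-1}$ and multiplying by $z^{\ell(\gamma(a))-\ell(b)}$. This
proves the first claim.

If $\Fst(\gamma)$ is injective, the constant terms of $B(\gamma)$ form a
permutation matrix. All exponents are nonnegative, so $\det B(\gamma)$ has
constant term $\pm1$. The first claim and Lemma~\ref{lem:kernel} extend this to
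all half-marked morphisms. If the incidence matrix is invertible, the finite sum
$\det B(\gamma)$ is nonzero at $z=1$. Finally,
$B_\ell(\beta\gamma)=B_\ell(\beta)\,B_{\ell\circ\beta}(\gamma)$.
\end{proof}

From now on $\ell$ is a positive left Perron eigenvector, so that
$\ell(\varphi(w))=\ell(\tphi(w))=\lambda\ell(w)$ for a real number $\lambda>1$.
Let $\sigma$ be the automorphism of $\K$ which sends $z^s$ to $z^{\lambda s}$. For
$p\geq1$, the only series fixed by $\sigma^p$ are the rational constants, because
the exponents of a series cannot accumulate at $0$. Define
\[
\Phi(v)=B(\varphi)\,\sigma(v)\qquad(v\in\K^\A).
\]
The map $\Phi$ is additive, $\Phi(cv)=\sigma(c)\Phi(v)$ for $c\in\K$, and
$\Phi[w]=[\varphi(w)]$ for every finite or right infinite word $w$. Moreover
$\Phi^j(v)=B(\varphi^j)\sigma^j(v)$.

Since $\sigma$ is bijective, the kernel and the image of $\Phi^j$ are subspaces
whose dimensions add up to $d$, so Fitting's lemma applies to $\Phi$ with its
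usual proof. Put
\[
\Nil(\varphi)=\ker\Phi^d,\qquad \nu=\dim\Nil(\varphi).
\]
Then $\nu<d$, since $\Phi^d\be_a\neq0$. We have $\Nil(\varphi)=\ker\Phi^j$ for
all $j\geq\nu$, and every subspace $H$ with $\Phi(H)\subseteq H$ satisfies
\begin{equation}\label{eq:fitting}
H=\bigl(H\cap\Nil(\varphi)\bigr)\oplus\Phi^m(H)\qquad\text{for all }m\geq d.
\end{equation}
We define $\til\Phi$ and $\Nil(\tphi)$ from $\tphi$ in the same way. Condition
(b) of Theorem~\ref{thm:criterion} says exactly that
$\Nil(\varphi)=\Nil(\tphi)$.

\section{Automorphisms of the subshift}\label{sec:aut}

If $X$ is infinite, the order of $\Aut(X)/\langle S\rangle$ divides the number of
asymptotic components \cite{DDMP}, which is at most $d^2$ \cite{BDH}. We need the
following sharper bound. It does not require $\L$ to be closed under reversal.

\begin{proposition}\label{prop:aut}
If $X$ is infinite, then $\Aut(X)/\langle S\rangle$ has at most $d-\nu$ elements.
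\end{proposition}

\begin{proof}
We view the monomial $z^s\be_a$ as a \emph{tile} with label $a$ covering the
interval $[s,s+\ell(a))$. The rule $\Phi(z^s\be_a)=z^{\lambda s}[\varphi(a)]$
extends $\Phi$ to all rational combinations of tiles in which each bounded
interval meets finitely many tiles. For $x\in X$, let $\langle x\rangle$ be the
sum of the tiles with labels $x_j$, $j\in\Z$, laid end to end with $x_0$ starting
at $0$. Then $\Phi\langle x\rangle=\langle\varphi(x)\rangle$. The translates
$z^t\langle x\rangle$ are called the \emph{tilings} of $x$. They depend only on
the orbit of $x$. Two distinct tilings of $x$ never agree on a half-line, since
$x$ is not eventually periodic.

\emph{Step 1: fixed tilings.} By Theorem~\ref{thm:mosse}, $\varphi$ maps special
points to special points and acts injectively on their orbits. By
Theorem~\ref{thm:bdh}, some power $\varphi^p$, $p\geq1$, maps each special orbit
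into itself. For a special point $x$ we then have
$\Phi^p\langle x\rangle=z^s\langle x\rangle$ for some $s$, and the tiling
$T=z^{s/(1-\lambda^p)}\langle x\rangle$ is fixed by $\Phi^p$.

Let $y\neq x$ be a point of $X$ which agrees with $x$ far to the left. Let $T'$
be the tiling of $y$ in which the far left letters occupy the same places as in
$T$. Then $T'\neq T$ and $T-T'\in\K^\A$. The tiling $\Phi^pT'$ is a tiling of
$y$, and it also agrees with $T$ far to the left. Hence $\Phi^pT'=T'$.

Fix one such pair $x,y$, and let $h_1,\dots,h_N$ be automorphisms which are
distinct modulo $\langle S\rangle$. The points $h_i(x)$ and $h_i(y)$ are distinct
and agree far to the left. So they have tilings $T_i\neq T_i'$ which are fixed by
$\Phi^p$ and agree far to the left. For $i\neq j$, the tilings $T_i$ and $T_j$
agree on no half-line. Otherwise $S^rh_i(x)$ and $h_j(x)$ would agree on a
half-line for some $r$, which gives $S^rh_i=h_j$.

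\emph{Step 2: fixed vectors independent over $\Q$.} Let $\tau_i$ be the tile of
$T_i$ which covers $0$. Call $i$ \emph{interior} if $\tau_i$ starts to the left
of $0$. Put
\[
w_i=\begin{cases}
T_i-T_i' & \text{if $i$ is interior,}\\
\text{the sum of the tiles of $T_i$ lying in $[0,\infty)$} & \text{otherwise.}
\end{cases}
\]
In both cases $w_i\in\K^\A$ and $\Phi^pw_i=w_i$.

A tiling which is fixed by $\Phi^p$ and contains $\tau_i$ contains all the tiles
of $\Phi^{pr}\tau_i$, for every $r\geq0$. It therefore equals $T_i$ if $i$ is
interior, and it agrees with $T_i$ on $[0,\infty)$ in any case.

Suppose that $\sum c_jw_j=0$ with $c_j\in\Q$. Let $i$ be interior. The tile
$\tau_i$ belongs to no $T_j$ with $j\neq i$. It belongs to no $T_j'$ either,
because $T_j'=T_i$ is false for $j=i$, and for $j\neq i$ it would make $T_i$ and
$T_j$ agree far to the left. Comparing the coefficients of $\tau_i$ gives
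$c_i=0$. In the remaining relation only non-interior indices occur, and for such
an index $i$ the tile $\tau_i$ belongs to no $T_j$ with $j\neq i$. So $c_i=0$
again.

\emph{Step 3: independence over $\K$.} We use the classical argument for linear
difference equations. Suppose that $\sum c_jw_j=0$ is a nontrivial relation over
$\K$ with as few nonzero coefficients as possible, one of them equal to $1$.
Applying $\Phi^p$ and subtracting gives $\sum(\sigma^p(c_j)-c_j)w_j=0$, which has
fewer terms. Hence $\sigma^p(c_j)=c_j$ for all $j$. So all $c_j$ are rational,
contrary to Step~2.

Being fixed by $\Phi^p$, the vectors $w_1,\dots,w_N$ lie in $\Phi^d(\K^\A)$. This
space has dimension $d-\nu$, so $N\leq d-\nu$.
\end{proof}

\section{Properties of languages closed under reversal}\label{sec:reversal}

In this section $\L$ is closed under reversal, so $\varphi$ and $\tphi$ generate
the same subshift $X$.

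\begin{lemma}\label{lem:period}
There is an integer $q$ with $1\leq q\leq d-\nu$ such that $\varphi^k$ and
$\tphi^{\,k}$ are conjugate on $X$ for every positive multiple $k$ of $q$.
\end{lemma}

\begin{proof}
Let $X$ be a single orbit. For a given $x\in X$ we have
$\tphi^{\,k}(x)=S^n\varphi^k(x)$ for some $n$. The same $n$ works for all shifts
of $x$, since $|\varphi^k(a)|=|\tphi^{\,k}(a)|$. So we can take $q=1$.

Let $X$ be infinite. By Theorem~\ref{thm:mosse}, the maps
$(j,x)\mapsto S^j\varphi^k(x)$ and $(j,x)\mapsto S^j\tphi^{\,k}(x)$ are
continuous bijections from the compact set
$\{(j,x):x\in X,\ 0\leq j<|\varphi^k(x_0)|\}$ onto $X$. Hence
\[
f_k\bigl(S^j\varphi^k(x)\bigr)=S^j\tphi^{\,k}(x)
\]
defines an automorphism $f_k$ of $X$. We let $f_0$ be the identity.

By Proposition~\ref{prop:aut}, there are $0\leq i<j\leq d-\nu$ such that $f_i$
and $f_j$ are equal modulo $\langle S\rangle$. Put $q=j-i$. For $x\in X$, the
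points
\[
\tphi^{\,i}(\tphi^{\,q}(x))=f_j(\varphi^j(x))\qquad\text{and}\qquad
\tphi^{\,i}(\varphi^q(x))=f_i(\varphi^j(x))
\]
lie in the same orbit. By Theorem~\ref{thm:mosse}, so do $\tphi^{\,q}(x)$ and
$\varphi^q(x)$. By induction, so do $\tphi^{\,k}(x)$ and $\varphi^k(x)$ for every
multiple $k$ of $q$. Thus $f_k$ agrees with a power of $S$ at one point, and
hence everywhere.
\end{proof}

The functions in the next lemma are closely related to Host's coboundaries; see
\cite{BCE} for their description by extension graphs.

\begin{lemma}\label{lem:type}
Let $c$ be a function on $X$ such that $c(x)$ is determined by $x_0$, and is also
determined by $x_{-1}$. Then $c(\varphi(x))$ depends only on the type of $x_0$.
\end{lemma}

\begin{proof}
Write $c(x)=c_0(x_0)$. If $ab$ and $ab'$ are in $\L$, then $c_0(b)=c_0(b')$.
Every edge of $\Gamma$ can be read in both directions as a word of $\L$, so $c_0$
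takes the same value at the two ends of any walk of even length. If $\Gamma$ is
not bipartite, then $c$ is constant.

If $\Gamma$ is bipartite, then $c(x)$ depends only on the class of $x_0$. The
class of $\varphi(x)_0$ is itself determined by $x_0$ and by $x_{-1}$, so it too
depends only on the class of $x_0$. If it is constant, then $c(\varphi(x))$ is
constant. If not, $\varphi(a)$ and $\varphi(b)$ begin in different classes
whenever $ab\in\L$, so every $|\varphi(a)|$ is odd. Then $\varphi$ is alternating
and the classes are the types.
\end{proof}

We can now pass from conjugacy on $X$ to an identity between morphisms.

\begin{proposition}\label{prop:key}
Assume that $\Nil(\varphi)=\Nil(\tphi)$, and let $k\geq\nu$ be a positive
multiple of the integer $q$ of Lemma~\ref{lem:period}. Then $\psi=\varphi^k$ or
$\psi=\tphi^{\,k}$ satisfies \eqref{eq:twisted} for some words $g_i$ of the same
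length.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:period}, we can choose $\psi$ among $\varphi^k$ and
$\tphi^{\,k}$ so that $\chi=\til\psi$ satisfies $\chi(x)=S^n\psi(x)$ on $X$, with
$n\geq0$. Let $g$ be given by \eqref{eq:g}. By \eqref{eq:delay}, the locally
constant function $\ell(g(x))$ is invariant under $S$, so it is a constant $t$.
Define
\[
D(v)=\bigl(B(\psi)-z^tB(\chi)\bigr)\sigma^k(v)\qquad(v\in\K^\A).
\]
The kernel of $D$ is a subspace, and $D[y]=[\psi(y)]-z^t[\chi(y)]$ for every
right infinite word $y$. Hence, for a word $w$ of weight $t$,
\begin{equation}\label{eq:D}
D[y]=[w]\quad\Longleftrightarrow\quad\psi(y)=w\,\chi(y).
\end{equation}
Let $H$ be the subspace spanned by the vectors $[y]-[y']$, where $y$ and $y'$ are
admissible right infinite words of the same type. By Section~\ref{sec:types},
$\Phi(H)\subseteq H$. We claim that $D$ vanishes on $H$.

Choose $m\geq d$ such that $|\varphi^{m-1}(a)|\geq n$ for all $a$. By
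\eqref{eq:g}, the word $g(\varphi^{m-1}(x))$ is a prefix of
$\psi\varphi^{m-1}(x_0)$ and a suffix of $\chi\varphi^{m-1}(x_{-1})$. By
Lemma~\ref{lem:type}, $g(\varphi^m(x))$ is therefore a word $u_i$ which depends
only on the type $i$ of $x_0$. Applying \eqref{eq:delay} along the block
$\varphi^m(x_0)$ gives
\[
\psi\varphi^m(a)\,u_{i'}=u_i\,\chi\varphi^m(a)
\qquad\text{for every letter $a$ of type $i$.}
\]
So $\psi\varphi^m(y)=u_i\,\chi\varphi^m(y)$ for every admissible right infinite
word $y$ of type $i$, whether or not its factors are in $\L$. By \eqref{eq:D},
$D\Phi^m[y]=[u_i]$, and thus $D$ vanishes on $\Phi^m(H)$.

Since $k\geq\nu$, both $\Phi^k$ and $\til\Phi^k$ vanish on
$\Nil(\varphi)=\Nil(\tphi)$, and hence so does $D$. The claim now follows from
\eqref{eq:fitting}.

For each type $i$, pick $x\in X$ with $x_0$ of type $i$, and put $g_i=g(x)$. By
\eqref{eq:delay} and \eqref{eq:D}, $D[x^+]=[g_i]$. By the claim, $D[y]=[g_i]$ for
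every admissible right infinite word $y$ of type $i$, that is,
$\psi(y)=g_i\chi(y)$. If $y=ay'$, this reads
$\psi(a)g_{i'}\chi(y')=g_i\chi(a)\chi(y')$, which gives \eqref{eq:twisted}.
\end{proof}

\section{Proof of Theorems~\ref{thm:exponent} and~\ref{thm:criterion}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $\varphi^r$ has a conjugate in class $\P$. Then $\L$ is palindromic
\cite{HKS}. The morphisms $\varphi^r$ and $\tphi^{\,r}$ are conjugate, and so are
$\varphi^{rd}$ and $\tphi^{\,rd}$. By Lemma~\ref{lem:kernel},
$\ker\Phi^{rd}=\ker\til\Phi^{rd}$, that is, $\Nil(\varphi)=\Nil(\tphi)$. So (a)
and (b) hold.

Conversely, assume (a) and (b). Then $\L$ is closed under reversal. Let
$k\geq\nu$ be a positive multiple of $q$. Proposition~\ref{prop:key} and
Lemma~\ref{lem:middle} provide a morphism $\eta$ in class $\P$.

If $\varphi$ is not alternating, there is only one type, and $\varphi^k$,
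$\tphi^{\,k}$ and $\eta$ are conjugate.

If $\varphi$ is alternating, we still have $\eta(X)\subseteq X$ and
$|\eta(a)|=|\varphi^k(a)|$. In particular, all the words $\eta^j(a)$ are in $\L$.
Take $k$ so large that every $\eta(a)$ contains all the letters. Then $\eta$ is
primitive, and $\L(\eta)$ is an infinite subset of $\L$ closed under taking
factors. Hence $\L(\eta)=\L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Suppose that $\varphi^r$ has a conjugate in class $\P$, so that (a) and (b) hold.
If $\varphi$ is not alternating, we have just seen that $\varphi^k$ has a
conjugate in class $\P$ for every positive multiple $k\geq\nu$ of $q$. The least
such $k$ is at most $\max(q,\nu+q-1)$. This is at most $d$, because
$q\leq d-\nu$.

Let $\varphi$ be alternating. Then $\varphi^r$ is conjugate only to itself, so
$\varphi^r=\tphi^{\,r}$. It suffices to find $k\leq d$ with
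$\varphi^k=\tphi^{\,k}$.

Suppose first that $X$ is infinite. Name the morphisms $\varphi^q$ and
$\tphi^{\,q}$ as $\psi$ and $\chi$ so that $\chi(x)=S^n\psi(x)$ on $X$ with
$n\geq0$. If $n>0$, induction on $j\geq1$ shows that
$\chi^j(x)=S^{n_j}\psi^j(x)$ for some $n_j>0$. Since $\chi^r=\psi^r$, this
produces a periodic point in $X$, which is impossible. So $n=0$ and
$\varphi^q=\tphi^{\,q}$.

Suppose now that $X$ is a periodic orbit. Replacing $r$ by a multiple, we may
assume that all the words $\varphi^{r-1}(a)$ are longer than the period. The
point $\varphi^{r-1}(x)$ is then determined by $x_0$ and also by $x_{-1}$. By
Lemma~\ref{lem:type}, $\varphi^r(x)$ depends only on the type of $x_0$. The
letters $\varphi(x)_0$ and $\tphi(x)_0$ have the same type, so
\[
\tphi(\varphi^r(x))=\tphi^{\,r}(\tphi(x))=\varphi^r(\tphi(x))
=\varphi^r(\varphi(x))=\varphi(\varphi^r(x)).
\]
Every letter occurs in $\varphi^r(x)$, and $|\tphi(a)|=|\varphi(a)|$ for all $a$.
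Hence $\tphi=\varphi$.

The last assertion of the theorem is proved in Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marked}]
By Lemma~\ref{lem:det}, both $B(\varphi)$ and $B(\tphi)$ are invertible. So
$\Nil(\varphi)=\Nil(\tphi)=\{0\}$ and (b) holds. In view of the two theorems, it
remains to treat a morphism $\varphi$ which is both marked and alternating.

Such a morphism is conjugate only to itself, so $\Fst(\varphi)$ and
$\Lst(\varphi)$ are injective. Proposition~\ref{prop:key} with $k=q\leq d$ gives
\eqref{eq:twisted} for a morphism $\psi$ with $\Fst(\psi)$ injective. If the
words $g_i$ are empty, then $\varphi^q=\tphi^{\,q}$, and $\varphi^q$ is in
class~$\P$. Otherwise all letters of the same type have images under $\psi$ with
the same first letter, so each type consists of one letter. The images of
$\varphi$ are then alternating words of odd length on two letters. They are
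palindromes, and $\varphi$ is in class $\P$.
\end{proof}

\begin{example}[The exponent $d$ is needed]\label{ex:sharp}
Let $\A=\Z/d\Z$. Let $\rho(a)=a\,(a+1)\cdots(-a)$ be the shortest run of
consecutive residues going from $a$ to $-a$. Let $\theta(a)$ be the two-letter
word $a\,(1-a)$ if $2a\neq1$, and the letter $a$ if $2a=1$. Put
$\varphi=\theta\rho$. For $d=2$ this is the Thue--Morse morphism, and for $d=3$
it is
\[
0\mapsto01,\qquad1\mapsto102,\qquad2\mapsto20110 .
\]

We have $1\leq|\rho(a)|\leq d$ and $|\rho(a)|\equiv1-2a\pmod d$. So
$|\rho(a)|=d$ if $2a=1$, and $|\rho(a)|+|\rho(1-a)|=d$ otherwise. In both cases
$\mu=\rho\theta$ is given by $\mu(a)=a\,(a+1)\cdots(a+d-1)$. It commutes with the
permutation $\pi:a\mapsto a+1$. Since $\varphi^2=\theta\mu\rho$, the morphism
$\varphi$ is primitive.

We have $\til\theta(a)=\theta(1-a)$, and $\til\rho(a)$ is obtained from $\rho(a)$
by negating every letter. Hence $\tphi=\theta\pi\rho$, and
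\[
\tphi^{\,d}=\theta\pi(\mu\pi)^{d-1}\rho=\theta\pi^d\mu^{d-1}\rho=\varphi^d .
\]
So $\varphi^d$ is in class $\P$. On the other hand, $\varphi^k(a)$ begins with
$a$ and ends with $a+k$. Thus $\varphi$ is marked, and for $0<k<d$ the morphism
$\varphi^k$ is conjugate only to itself and is not in class $\P$.
\end{example}

\begin{example}[The two obstructions]
Labb\'e's palindromic word $acabacacab\cdots$ \cite{Labbe,HVZ} is fixed by each
of the primitive morphisms
\[
\gamma:\ a\mapsto aca,\ b\mapsto cab,\ c\mapsto b
\qquad\text{and}\qquad
\delta:\ a\mapsto ac,\ b\mapsto acab,\ c\mapsto ab,
\]
which agree on $ab$ and $ac$. By \cite{Labbe}, no power of either has a conjugate
in class $\P$. The morphism $\gamma$ is half-marked, so it satisfies (b), but it
is alternating. Hence alternating morphisms have to be set apart in
Theorem~\ref{thm:criterion} and Corollary~\ref{cor:marked}. The morphism $\delta$
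is not alternating, and it violates (b). Indeed $\delta(b)=\delta(ac)$, whereas
$\til\delta(b)=\til\delta(ca)$.
\end{example}

\begin{example}[Injectivity does not imply (b)]
Put $v=aba$ and
\[
\varphi:\ a\mapsto c,\qquad b\mapsto vv,\qquad c\mapsto cvvc\,vcv .
\]
This morphism is primitive. It is not alternating, as $aa\in\L$. It is injective,
because $\{c,vv,vcv\}$ is a prefix code and the three images, written over this
code, end with distinct code words. On $\{c,v\}^*$ it acts by $v\mapsto p$ and
$c\mapsto p\,vcv$, where $p=cvvc$. This binary morphism is in class $\P$ and $v$
is a palindrome, so $\L$ is palindromic.

If $[u]$ and $[u']$ are proportional for nonempty finite words $u$ and $u'$, then
applying $\partial$ shows that $[uuu\cdots]=[u'u'u'\cdots]$, so $u$ and $u'$
commute. By injectivity, all powers of $\Phi$ and $\til\Phi$ are therefore
injective on the plane spanned by $[c]$ and $[v]$. This plane is the image of
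both maps, so $\Nil(\varphi)=\ker\Phi$ and $\Nil(\tphi)=\ker\til\Phi$ are lines.
The maps $\Phi$ and $\til\Phi$ agree on the span of $\be_a$ and $\be_b$, and are
injective there. Equal kernels would thus force $\Phi=\til\Phi$, which is false
because $\varphi(c)$ is not a palindrome. So (b) fails, and no power of $\varphi$
has a conjugate in class $\P$.
\end{example}

\section{Comments and open questions}\label{sec:open}

\begin{itemize}
\item Theorem~\ref{thm:exponent} makes it decidable whether a primitive morphism
has a power with a conjugate in class $\P$, since only $d$ powers have to be
examined. For morphisms which satisfy (b) and are not alternating, the same test
decides whether the language is palindromic.

\item Primitivity cannot be dropped from Theorem~\ref{thm:exponent}. Take the
morphisms of Example~\ref{ex:sharp} for $d=2$ and $d=3$ on disjoint alphabets.
Their union is a marked morphism over five letters whose least power in class
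$\P$ is the sixth.

\item Theorem~\ref{thm:criterion} concerns the powers of a given morphism, and it
does not settle Version 2 for morphisms violating (b). Such a morphism may share
its language with a morphism in class $\P$, as $\delta$ does. Is it decidable
whether the language of a primitive morphism is generated by a morphism in
class~$\P$?

\item Lemma~\ref{lem:period} uses the fact that $\varphi$ and $\tphi$ have the
same incidence matrix. This may fail when reversal is composed with an involution
of the alphabet. What are the analogues of Theorems~\ref{thm:exponent}
and~\ref{thm:criterion} for such antimorphisms?
\end{itemize}

\end{document}
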